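\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\O{\mathbb O}
\def\g{\mathfrak g}\def\z{\mathfrak z}\def\h{\mathfrak h}
\def\cL{\mathcal L}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cS{\mathcal S}
\def\cP{\mathcal P}\def\cD{\mathcal D}\def\cF{\mathcal F}\def\sW{\mathsf W}
\def\gr{\operatorname{gr}}\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\Spec{\operatorname{Spec}}\def\Rep{\operatorname{Rep}}
\def\reg{{\mathrm{reg}}}\def\alg{{\mathrm{alg}}}

\title{A subquotient theorem for finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

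\begin{document}

\begin{abstract}
Translation by a finite dimensional $\g$-module is given by a Harish-Chandra bimodule over the finite $W$-algebra $U(\g,e)$. For $\g$ simple and $e$ arbitrary, we prove that every simple Harish-Chandra $U(\g,e)$-bimodule with integral central characters is a subquotient of such a translation bimodule, and we classify these simple bimodules. This extends the classification of Losev and Ostrik from the finite dimensional case to arbitrary associated varieties. We deduce an injectivity theorem for fundamental groups of Slodowy slices in rigid special orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra, let $e\in\g$ be nilpotent, and let $W=U(\g,e)$ be Premet's finite $W$-algebra \cite{Pr2}. It quantizes the Slodowy slice $S$ at $e$. Extending work of Brundan and Kleshchev in type $A$, Goodwin \cite{Go} studied the translation $M\circledast V$ of a $W$-module $M$ by a finite dimensional $\g$-module $V$. This functor is tensoring with the \emph{translation bimodule} $P_V=W\circledast V$. More generally, Ginzburg \cite{Gi} and Losev \cite{Lo1} introduced Harish-Chandra $W$-bimodules, together with a functor $C\mapsto C_\dagger$ from Harish-Chandra $U(\g)$-bimodules that sends $V\otimes U(\g)$ to $P_V$.

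For $e=0$, every Harish-Chandra bimodule is a quotient of some $V\otimes U(\g)$. This underlies the Bernstein--Gelfand classification \cite{BG}, and it holds because $\g$ acts locally finitely on the bimodule. For general $e$ there is no such action, and simple bimodules that are invisible to translation do exist (Remark~\ref{R:sharp}). Our main result says that there are none at integral central characters.

\begin{Theorem}\label{T:sub}
Let $M$ be a simple Harish-Chandra $W$-bimodule with integral central characters. Then $M$ embeds in $C_\dagger$ for a simple Harish-Chandra $U(\g)$-bimodule $C$. In particular, $M$ is a subquotient of a translation bimodule. The associated variety of $M$ is the closure of a connected component of $S\cap\O$, for a special nilpotent orbit $\O$.
\end{Theorem}

This leads to a classification. Let $\cL$ be a component of $S\cap\O$ and let $y\in\cL$. Put $W'=U(\g,y)$, and let $Q$ be the reductive centralizer of $y$ in the simply connected group, so that $Q/Q^\circ=\pi_1(\O)$. Let $Q_\cL\subseteq Q$ be the preimage of the image of $\pi_1(\cL)$. Restriction to the slice at $y$ is denoted $M\mapsto M_y$.

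\begin{Theorem}\label{T:class}
Let $\O$ be special. Restriction at $y$ induces a bijection between:
\begin{enumerate}
\item[(a)] simple Harish-Chandra $W$-bimodules with integral central characters and associated variety $\overline\cL$; and
\item[(b)] simple $Q_\cL$-equivariant $W'$-bimodules that occur in $C_y$, for some simple Harish-Chandra $U(\g)$-bimodule $C$ with integral central characters and associated variety $\overline\O$.
\end{enumerate}
\end{Theorem}

The set (b) is made explicit by Losev and Ostrik \cite{LO}. Fix one regular integral central character on both sides. Let $\bar A$ be Lusztig's quotient for $\O$, and let $\mathsf Y=\bigsqcup_\sigma\bar A/H_\sigma$, where $\sigma$ runs over the left cells attached to $\O$ and $H_\sigma$ is Lusztig's subgroup. Let $\bar A_\cL$ be the image of $\pi_1(\cL)$ in $\bar A$. Then (b) is the set of simple $\bar A_\cL$-equivariant sheaves of vector spaces on $\mathsf Y\times\mathsf Y$.

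The proof also gives a purely geometric statement.

\begin{Corollary}\label{C:pi}
Let $\O$ be special, and suppose that the normalization of $\overline\O$ is smooth in codimension two; for example, $\O$ may be any rigid special orbit. Then $\pi_1^\alg(\cL)\to\pi_1(\O)$ is injective for every $e$ and every component $\cL$ of $S\cap\O$.
\end{Corollary}

Two earlier results are closest to ours. The case $e\in\O$ of Theorems~\ref{T:sub} and~\ref{T:class}, where the bimodules are finite dimensional, is in \cite{LO}. At the other extreme, Losev \cite{Lo4} classified the simple bimodules of full support over quantizations of conical symplectic singularities with no slice of type $E_8$. His answer is the set of irreducible representations of a quotient of the fundamental group of the smooth locus. He suggests that general supports should interpolate between these two cases.

The difficulty is that $\pi_1(\cL)$ may be larger than its image in $\pi_1(\O)$. Representations that are nontrivial on the kernel could give new bimodules. We exclude this without computing $\pi_1(\cL)$. Modulo a large prime, a new bimodule would act on the homology of a Springer fibre with an eigenvalue that the decomposition theorem forbids. The use of Harish-Chandra bimodules on these Grothendieck groups follows Bezrukavnikov and Losev \cite{BL}, and builds on \cite{BMR}.

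We outline the paper. Section~\ref{S:prelim} recalls the results that we use; some of them, in particular the maximality of unipotent ideals, rest on case-by-case work. Section~\ref{S:modp} sets up reduction modulo $p$. The central argument, which concerns maximal ideals, is in Section~\ref{S:max}. In Section~\ref{S:special} we pass to all special orbits by birational induction. The results stated above are proved in Section~\ref{S:class}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Until the end of Section~\ref{S:max}, $\g$ is only assumed to be semisimple. Let $G$ be the simply connected group, $\sW$ the Weyl group, $\Lambda$ the weight lattice and $U=U(\g)$. Central characters are labelled by $\sW$-orbits of weights, with $\rho$ labelling that of the trivial module. Integral means in $\Lambda$. The central reductions are $U_\mu$ and $W_\mu$. We identify $\g$ with $\g^*$, and we call the components of the varieties $S\cap\O$ \emph{leaves}.

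All filtered algebras satisfy $[F_i,F_j]\subseteq F_{i+j-2}$. On $W$ we use the Kazhdan filtration, which for $e=0$ is the doubled PBW filtration. A bimodule is \emph{Harish-Chandra} (HC) if it has a filtration satisfying the same commutator condition, with finitely generated associated graded module. The support of that module is the associated variety.

\subsection{Recollection on restriction functors}
Let $\O,\cL,y,W',Q$ be as in the introduction.

\begin{enumerate}
\item[(R1)] The functor $C\mapsto C_\dagger$ is exact and monoidal, and restricts associated graded modules to $S$ \cite{Gi,Lo1}. In particular, $P_V$ and $P_{V^*}$ are dual to each other. HC bimodules with central characters have finite length \cite{Gi,Lo2}.

\item[(R2)] Completing at $y$ and splitting off a Weyl algebra gives exact monoidal functors $C\mapsto C_y$ and $M\mapsto M_y$ to HC $W'$-bimodules, with $(C_\dagger)_y\cong C_y$; see \cite[\S3]{Lo1} and \cite[\S3]{Lo5}. They preserve central characters. We have $M_y\ne0$ exactly when $y$ is in the associated variety of $M$, and $M_y$ is finite dimensional if $\overline\cL$ is a component of that variety.

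\item[(R3)] Let $\mathrm{HC}_\O$ be the category of HC $U$-bimodules supported on $\overline\O$, modulo those supported on the boundary. It embeds fully in the category of finite dimensional $Q$-equivariant $W'$-bimodules, with image closed under subquotients. If $J$ is an ideal of $U$ and $J_y$ kills a finite dimensional simple $W'$-module, then $J$ lies in a primitive ideal with associated variety $\overline\O$ \cite{Lo1}.

\item[(R4)] The algebra $W'$ has nonzero finite dimensional modules with integral central character only if $\O$ is special. Let $\cS$ be the category of semisimple objects of $\mathrm{HC}_\O$ whose simple summands have integral central characters. It is closed under tensor products and has duals. If $V_1,V_2$ are finite dimensional simple $W'$-modules with integral central characters, then $\Hom_\C(V_2,V_1)$ is a summand of $C_y$ for some simple $C\in\cS$ \cite{LO}.

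\item[(R5)] For $\mu$ regular integral, $\sW$ acts on Grothendieck groups by $s\mapsto\Theta_s-1$, where $\Theta_s$ is translation through the $s$-wall. The rational Grothendieck group of finite dimensional $W'_\mu$-modules embeds $\sW\times\pi_1(\O)$-equivariantly in the top homology of the Springer fibre $\cB_y$ \cite{Do}.
\end{enumerate}

\subsection{Recollection on quantized symplectic singularities}
Let $A$ be a filtered quantization of a conical symplectic singularity $\Sigma$. The following is from \cite{Lo3,Lo4}.

\begin{enumerate}
\item[(Q1)] There is an exact monoidal functor from HC $A$-bimodules to representations of the finite group $\pi_1^\alg(\Sigma^\reg)$. It takes the fibre of the microlocalization at a smooth point. Modulo bimodules of proper support, it is an equivalence onto $\Rep\Gamma(A)$, for a quotient group $\Gamma(A)$.

Its right adjoint is given by global sections, and sends the trivial representation to $A$. The adjoint sends the regular representation of $\Gamma(A)$ to a filtered algebra $\tilde A$ with $\tilde A^{\Gamma(A)}=A$. The algebra $\gr\tilde A$ is a subalgebra of the ring of functions on the corresponding cover, with the same field of fractions.

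\item[(Q2)] Each codimension two symplectic leaf of $\Sigma$ has a slice $\C^2/\Gamma_i$, with a quantization $A_i$ induced from $A$. The map $\Gamma_i\to\Gamma(A)$ factors through $\Gamma(A_i)$. If there are no such leaves, then $\Gamma(A)=\pi_1^\alg(\Sigma^\reg)$. The quantization $A$ is determined by its period in $H^2(\Sigma^\reg,\C)$ and the parameters of the $A_i$. Every monodromy invariant choice of these data occurs. The zero choice gives the \emph{canonical} quantization.

\item[(Q3)] The quantizations of $\C^2/\Gamma$ are the Crawley-Boevey--Holland algebras. They are indexed by central elements $c=1+\sum_{\gamma\neq1}c_\gamma\gamma$ of $\C\Gamma$. The \emph{labels} $l_j=\operatorname{tr}_{N_j}(c)/|\Gamma|$, for $N_j$ irreducible, satisfy $\sum_j l_j\dim N_j=1$. They are the values of the parameter on the affine simple coroots of the McKay root system. For a character $\chi$ of $\Gamma$, we have $c\in\C\ker\chi$ if and only if the labels are invariant under $\otimes\chi$. In that case the algebra is the ring of invariants in the quantization of $\C^2/\ker\chi$ given by $c$.

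If $\Gamma$ is not of type $E_8$, then $\Gamma(A)=\Gamma/\Gamma'$, where some affine Weyl group conjugate of the parameter comes from an element of $\C\Gamma'$.
\end{enumerate}

\begin{Lemma}\label{L:klein}
Let $A$ quantize $\C^2/\Gamma$, with $\Gamma$ not of type $E_8$. Suppose that all labels are in $\Z$, or that $\Gamma$ has odd order and all labels are in $\frac12\Z$. Then $\Gamma(A)=1$.
\end{Lemma}

\begin{proof}
The hypothesis is stable under the affine Weyl group, and $\Gamma$ is solvable. So if $\Gamma(A)\neq1$, we may assume that the labels are invariant under a character $\chi$ of prime order $q$. Taking determinants shows that $q$ divides $\dim N_j$ whenever $N_j\otimes\chi\cong N_j$. All other orbits of $\otimes\chi$ have size $q$. Hence $1=\sum l_j\dim N_j$ lies in $q\Z$, or in $\frac q2\Z$ with $q$ odd. This is impossible.
\end{proof}

\subsection{Recollection on nilpotent covers}
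Let $\tilde\O\to\O$ be a connected cover, and let $A$ quantize the conical symplectic singularity $X=\Spec\C[\tilde\O]$. There is a canonical map $U\to A$, which makes $A$ a HC $U$-bimodule with a central character. We call $A$ \emph{integral} if this character is integral. In that case the adjoint weights of $A$ lie in the root lattice, so the centre of $G$ acts trivially on $X$.

The components $\Sigma_x$ of $X\times_\g S$ are indexed by the points $x\in X$ over $e$. They are conical symplectic singularities. By (R1) we have $A_\dagger=\prod_xA_x$, where $A_x$ quantizes $\Sigma_x$. The open set $\Sigma_x^0=\Sigma_x\cap\tilde\O$ is a connected \'etale cover of a leaf, and its complement has codimension at least two. The algebra $A_y$ is the algebra of functions on the fibre of $\tilde\O$ over $y$. We write $\C_{\tilde y}$ for its factor at a point $\tilde y$.

We need the following from \cite{Lo3} and \cite[Chs.~4, 7--9]{LMBM}.

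\begin{enumerate}
\item[(C1)] Let $L$ be a Levi subgroup, with parabolic subgroup $P$ and nilradical $\mathfrak n$. Let $X_L$ be the affinization of an $L$-equivariant nilpotent cover, and put $Y=G\times_P(X_L\times\mathfrak n)$. The affinization of $Y$ is that of a cover of the induced orbit. Let $\z^*=X^*(L)\otimes\C$. A quantization $A_L$ of $X_L$ with central character $\lambda_L$ induces, for $\nu\in\z^*$, a quantization $A_\nu$ with central character $\lambda_L+\nu$.

\item[(C2)] Every $X$ arises in this way from an $X_L$ that is \emph{birationally rigid}, meaning that it has no codimension two leaves and $H^2(X_L^\reg,\C)=0$. Then $X_L$ has only one quantization. The map $Y\to X$ is a semismall $\Q$-factorial terminalization, and $\z^*=H^2(Y^\reg,\C)$. Every quantization of $X$ is some $A_\nu$.

We have $\z^*=H^2(X^\reg,\C)\oplus\bigoplus_i\h_i^*$. Here $\h_i^*$ is the subspace of the Cartan space of $\Gamma_i$ fixed by a group $\Omega_i$ of diagram automorphisms. The component $\nu_i$ is the parameter of the $i$th Kleinian slice of $A_\nu$, and it is a weight if $\nu\in X^*(L)$. Up to sign, the classes of the exceptional prime divisors are the sums of the $\Omega_i$-orbits of simple roots. We have $A_{w\nu}\cong A_\nu$ for $w$ in the product of the folded Weyl groups.

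\item[(C3)] The kernel of the map from $U$ to a canonical quantization is a maximal ideal; see \cite{LMBM} and \cite{MBM}. For an orbit $\O^\vee$ of the dual Lie algebra, with neutral element $h^\vee$, some cover of the Barbasch--Vogan dual $d(\O^\vee)$ has a canonical quantization with central character $h^\vee/2$.
\end{enumerate}

\section{Reduction modulo $p$}\label{S:modp}

The argument in the next section involves finitely many algebras, bimodules and exact sequences. We spread these out over a finitely generated subring of $\C$, using generic freeness. We then specialize to $k=\overline{\mathbb F}_p$ with $p$ large. A subscript $k$ denotes the reduction. We suppress Frobenius twists.

The algebra $W_k$ is finite over its $p$-centre $R\cong k[S]$, and $\gr R=k[S]^p$. It is Morita equivalent to the restriction of $U_k$ to $S$, compatibly with translation \cite{Pr3,GT}. So Premet's theorem \cite{Pr1} shows that
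\begin{equation}\label{e:KW}
\text{a module supported at a point of a $2d$-dimensional leaf has dimension divisible by $p^d$.}
\end{equation}
Reductions of bimodules $C_\dagger$ are $R$-central, since $G$ acts rationally on $C$.

Fix a regular dominant integral weight $\mu$. For an algebra $B$ that is finite over $R$, let $K_y(B)$ be the complexified Grothendieck group of finite dimensional $B$-modules supported at $y$. Put $K_y=K_y(W_{\mu,k})$. Let $\cF$ be the perverse Springer sheaf on the nilpotent part of $S$. Its costalks are the groups $H_*(\cB_y)$. We use \'etale cohomology and identify its coefficient field with $\C$.

\begin{Lemma}\label{L:conv}
The groups $K_y$ have finite filtrations with $\gr K_y\cong H_*(\cB_y)$, such that the following hold.
\begin{enumerate}
\item[(i)] The group $\sW$ preserves the filtrations, and acts on $\gr K_y$ by the Springer action.
\item[(ii)] Let $M$ be a finitely generated $R$-central $W_{\mu,k}$-bimodule. The operator $M\otimes^{\mathbb L}_{W_{\mu,k}}{?}$ preserves the filtrations. Its associated graded operators, for all $y$, are induced by a single endomorphism of $\cF$.
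\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\tilde S$ be the preimage of $S$ in the Springer resolution. Restricting the localization theorem of \cite{BMR} to $S$ gives an $R$-linear derived equivalence between $W_{\mu,k}$ and an Azumaya algebra $\cD$ on $\tilde S$. In particular, $W_{\mu,k}$ has finite global dimension.

The algebra $\cD$ splits near each Springer fibre. So forgetting its action identifies $K_y$ with the complexified Grothendieck group of coherent sheaves on $\cB_y$. We filter by dimension of support. The associated graded group is $H_*(\cB_y)$ by \cite[\S7]{BMR}. Part (i) is the known description of the wall-crossing action; see \cite{Ri} and \cite[\S2]{BL}.

For (ii), the localization of $M$ is a complex of $\cD$-bimodules on $\tilde S\times\tilde S$. It is supported on $\tilde S\times_S\tilde S$, which has dimension $\dim\tilde S$. The operator is convolution with this complex. Tensoring over $\mathcal O$ instead of over $\cD$ multiplies classes by $[\cD]$, which acts on $\gr K_y$ by a nonzero scalar.

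By Riemann--Roch \cite[Ch.~18]{Fu}, the operator therefore preserves the filtration. On $\gr K_y$ it is convolution with a fixed multiple of the top-dimensional cycle of the complex. By \cite[\S\S8.6, 8.9]{CG}, such a cycle is an endomorphism of $\cF$, and convolution is its action on costalks.
\end{proof}

Let $\varepsilon\in\Q\sW$ be the sum of the central idempotents of the Springer representations attached to $\O$.

\begin{Proposition}\label{P:nil}
Let $\Xi$ be a linear combination of operators as in Lemma~\ref{L:conv}(ii). If $\Xi$ vanishes on $K_y$ for all $y\in S\cap\O$, then $\varepsilon\Xi$ is nilpotent on $K_e$.
\end{Proposition}

\begin{proof}
The sheaf $\cF$ is semisimple. Its summand $\varepsilon\cF$ is the sum of the constituents that are intersection complexes of local systems on leaves in $\O$. So the endomorphism attached to $\Xi$ preserves both $\varepsilon\cF$ and its complement. On $\varepsilon\cF$ it is determined by its action at points of those leaves, where it vanishes. Hence $\varepsilon\Xi$ is zero on $\gr K_e$.
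\end{proof}

\section{The case of a maximal ideal}\label{S:max}

This section is devoted to the following result.

\begin{Theorem}\label{T:max}
Let $\tilde\O$ be the universal cover of $\O$, and put $\pi=\pi_1(\O)$. Let $A$ be an integral quantization of $X$ to which the action of $\pi$ lifts. Suppose that the kernel $J$ of $U\to A$ is maximal. Then $\Gamma(A_x)=1$ for all $e$ and $x$.
\end{Theorem}

\subsection{Setup}
Since $J$ is maximal, every nonzero HC $U$-bimodule killed by $J$ has associated variety $\overline\O$. Applying this to $A^\pi/(U/J)$ gives $A^\pi=U/J$. Let $H\subseteq\pi$ be the stabilizer of $x$. Then $B=A_x^H$ is a direct factor of $(U/J)_\dagger$. It quantizes the normalization $\Sigma_x/H$ of the closure of a leaf, say of dimension $2d>0$.

By (R2), (R3) and maximality of $J$, no nonzero HC $B$-bimodule has proper support. So (Q1) identifies the monoidal category of HC $B$-bimodules with $\Rep\Pi$, where $\Pi=\Gamma(B)$. In particular, these bimodules are projective on each side. Moreover, the algebra $\tilde B$ of (Q1) is $\Pi$-Galois over $B$, meaning that the natural map $\tilde B\otimes_B\tilde B\to\prod_\Pi\tilde B$ is bijective. Thus $B$-modules are the same as $\Pi$-equivariant $\tilde B$-modules, compatibly with the action of $\Rep\Pi$.

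The bimodule $A_x$ corresponds to the regular representation of the quotient $H$ of $\Pi$. Suppose that $\Gamma(A_x)\neq1$. A HC $A_x$-bimodule with nontrivial monodromy is also a HC $B$-bimodule, and so the kernel of $\Pi\to H$ is nontrivial. Choose an element $g$ of prime order $\ell$ in this kernel. We derive a contradiction.

\subsection{A nonzero character value}
Take $p$ large, and in particular prime to $|\Pi|$. A finite dimensional $B_k$-module gives a $\Pi$-equivariant $\tilde B_k$-module. Taking the Brauer character of the latter at $g$ defines a linear form $t$ on $K_e(B_k)$. For a virtual representation $\xi$ of $\Pi$ we have
\begin{equation}\label{e:t}
t(\xi m)=\operatorname{tr}_\xi(g)\,t(m).
\end{equation}

\begin{Lemma}\label{L:fixed}
\begin{enumerate}
\item[(i)] The algebra $R$ is central in $\tilde B_k$.
\item[(ii)] The support of $B_k$ is the closure of a leaf in $\O$, and $B_k$ is an Azumaya algebra of degree $p^d$ over this leaf.
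\item[(iii)] The linear form $t$ is nonzero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The ring $\gr\tilde B_k$ is a commutative domain, generically separable over $\gr B_k$. Suppose that $b\in\tilde B_k$ commutes with $B_k$. The leading term of $\operatorname{ad}b$ is a derivation of $\gr\tilde B_k$ that kills $\gr B_k$, so it is zero. Hence the centralizer of $B_k$ is the centre $Z$ of $\tilde B_k$. It contains the image $\bar R$ of $R$.

(ii) The support of $(U/J)_k$ is a closed union of nilpotent orbits with asymptotic cone $\overline\O$, so it equals $\overline\O$. The variety $\Spec\bar R$ is irreducible of dimension $2d$. It is therefore the closure of a leaf $\cL$ in $\O$.

Since $\gr R=k[S]^p$, the rank of $B_k$ over $\bar R$ is at most $p^{2d}$. By \eqref{e:KW}, simple modules over $\cL$ have dimension at least $p^d$. So $B_k$ has PI degree $p^d$, and its centre is birational to $\bar R$. The Artin--Procesi theorem and smoothness of $\cL$ now give (ii).

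(iii) Over $\cL$ we have $\tilde B_k=B_k\otimes Z$, by (ii). The Galois property shows that $\Spec Z$ is a connected \'etale $\Pi$-cover there. Let $Z'$ be the normalization of $Z$. The cover has degree prime to $p$, so the contracting $\mathbb G_m$-action on $\cL$ lifts to it after an isogeny. Thus $Z'$ is a nonnegatively graded domain, finite over $\bar R$, and it has exactly one point over $e$.

The reduced characteristic polynomials of elements of $\tilde B_k$ have coefficients in $Z'$. Evaluate them at this point. We obtain the characteristic polynomials of a unique semisimple $\tilde B_k$-module of dimension $p^d$ \cite[Thm.~A]{Ch}. This module is supported at $e$, and its isomorphism class is $\Pi$-invariant. Since $\ell\nmid p^d$, it has a simple summand $E$ that is fixed by $g$ and has dimension prime to $\ell$.

Consider the quotient algebra $\prod_{E'}\End_k(E')$ of $\tilde B_k$, where $E'$ runs over the $\Pi$-orbit of $E$. It is a $\Pi$-equivariant module. If $g$ fixes $E'$, then it acts on $\End_k(E')$ as conjugation by an operator $g'$ with $g'^\ell=1$. Let $\tau_{E'}$ be the Brauer trace of $g'$. The Brauer character of our module at $g$ is $\sum|\tau_{E'}|^2$, summed over the fixed $E'$. Finally $\tau_E\ne0$, because it is a sum of $\dim E$ roots of unity of order dividing $\ell$, and $\ell\nmid\dim E$.
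\end{proof}

\subsection{Translating to a regular central character}
Let $\lambda$ be the dominant weight labelling the central character of $A$, and let $T$ be translation from $\lambda$ to $\mu$. By \cite{BG}, the Grothendieck group of HC $U_\mu$-bimodules is $\Z\sW$. Its product is the derived tensor product, and left multiplication is the action in (R5). If $C$ is a HC $(A,U_\mu)$-bimodule, then $TC$ is filtered by HC $U_\mu$-bimodules. So it has a class $[TC]\in\Z\sW$.

\begin{Lemma}\label{L:theta}
There is an element $\theta\in\varepsilon\Q\sW$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\theta[TA]=[TA]$ in the rational split Grothendieck group of HC $(U,A)$-bimodules.
\item[(ii)] We have $\theta=\sum_jc_j[TC_j]$ for some $c_j\in\Q$ and HC $(A,U_\mu)$-bimodules $C_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\cP$ be the category of HC $(U,A)$-bimodules with generalized central character $\mu$ on the left. It has finite length and finitely many simple objects. It has enough projectives, namely the summands of the bimodules $V\otimes A$ that lie in $\cP$.

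Here $A_y$ is the algebra of functions on $Q/Q^\circ$. So by (R3), the functor $C\mapsto C_y\otimes_{A_y}\C_{\tilde y}$ sends distinct simple objects of $\cP$ to distinct simple $W'_\mu$-modules. By (R5), $K_0(\cP)_\Q$ embeds in the top homology of $\cB_y$. This embedding is equivariant for $\sW\times\pi$, where $\pi$ twists the action of $A$.

The split Grothendieck group of projectives is dual to $K_0(\cP)$ under $\dim\Hom$. This pairing is $\sW$-invariant, because each $\Theta_s$ is self-adjoint. The class of the projective $TA$ is nonzero and $\pi$-invariant. It therefore generates a copy of the irreducible Springer representation attached to $\O$ and the trivial local system. Choose a primitive idempotent $\theta$ in the block of this representation that fixes $[TA]$. This gives (i).

Let $\mathfrak r\subseteq\Q\sW$ be the span of all classes $[TC]$. It is nonzero, and it is a right ideal. Since $TC=TA\otimes_AC$, part (i) gives $\mathfrak r\subseteq\theta\Q\sW$. The latter right ideal is minimal. So $\theta\in\mathfrak r$, which is (ii).
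\end{proof}

\subsection{Proof of Theorem~\ref{T:max}}
We reduce the data of Lemma~\ref{L:theta} modulo $p$. Put $K'_y=K_y((U/J)_{\dagger,k})$; it has $K_y(B_k)$ as a direct summand. Define
$$
i:K'_y\to K_y,\quad [M]\mapsto[TM],\qquad\text{and}\qquad
r:K_y\to K'_y,\quad r=\sum_jc_j\,(C_j)_{\dagger,k}\otimes^{\mathbb L}_{W_{\mu,k}}{?}\,.
$$
The map $i$ is injective, because translating back to $\lambda$ multiplies classes by the order of the stabilizer of $\lambda$. By Lemma~\ref{L:theta}(ii), $ir=\theta$.

Let $K''\subseteq K_e(B_k)$ be the span of the classes of $A_{x,k}$-modules. By Lemma~\ref{L:theta}(i), $\theta$ fixes $i(K'')$ pointwise, and hence so does $\varepsilon$. Since $i$ is injective, it also follows that $ri$ is the identity on $K''$.

Now take the virtual representation $\xi=[\tilde B]-|\Pi|\,[B]$. It has dimension $0$, and $\operatorname{tr}_\xi(g)=-|\Pi|$. Let it act on $K'_y$ through the summand $K_y(B_k)$, and put $\Xi=i\xi r$.

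By Lemma~\ref{L:fixed}(i), $\Xi$ is a combination of operators given by $R$-central bimodules. For $y\in S\cap\O$, Lemma~\ref{L:fixed}(ii) shows that $K_y(B_k)$ has dimension at most one and that $\xi$ acts on it by $\dim\xi=0$. So Proposition~\ref{P:nil} applies, and $\varepsilon\Xi$ is nilpotent on $K_e$.

By Lemma~\ref{L:fixed}(iii), there is $m_0\in K_e(B_k)$ with $t(m_0)\neq0$. Put $m=[A_x]m_0$. For all $n\geq0$, the class $\xi^nm=[A_x]\xi^nm_0$ lies in $K''$. Therefore
$$
(\varepsilon\Xi)^n\,i(m)=i(\xi^nm),
$$
and so $\xi^nm=0$ for large $n$. But $g$ acts trivially on the regular representation of $H$, so \eqref{e:t} gives
$$
t(\xi^nm)=(-|\Pi|)^n\,|H|\,t(m_0)\neq0.
$$
This is the required contradiction. \qed

\section{Arbitrary special orbits}\label{S:special}

From now on $\g$ is simple.

\begin{Theorem}\label{T:special}
Every special orbit $\O$ has a cover whose affinization has an integral quantization $A$ such that $\Gamma(A_x)=1$ for all $e$ and $x$.
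\end{Theorem}

A Kleinian slice of type $E_8$ occurs only for the regular orbit in $E_8$ \cite[\S1.3]{Lo4}. That orbit is simply connected, and Theorem~\ref{T:max} applies to the simple algebra $A=U_0$. We exclude this case for the rest of the section.

\subsection{A maximal cover}
Write $\O=d(\O^\vee)$, and choose a Levi subalgebra in which an element of $\O^\vee$ is distinguished. Distinguished orbits are even. So (C3) gives an integral quantization of a cover for the derived group of the dual Levi subgroup $L$. The centre acts trivially, so this cover is $L$-equivariant. Duality exchanges saturation and induction \cite{BV}. Hence (C1), for suitable $\nu$, gives an integral quantization of a cover of $\O$.

Among all covers of $\O$ that have an integral quantization, choose one of largest degree. Let $X$ be its affinization and let $A=A_\nu$ be an integral quantization. We use the notation of (C2). Note that $\lambda_L$ is integral for $[L,L]$.

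\begin{Lemma}\label{L:levi}
The variety $X_L^\reg$ is simply connected, and the smooth locus of every slice of $X_L$ has trivial algebraic fundamental group. The divisor class group of $Y$ is $X^*(L)$.
\end{Lemma}

\begin{proof}
Consider the canonical quantization of the affinized universal cover of $X_L^\reg$. Its ring of invariants is a quantization of $X_L$, and so equals $A_L$. Thus it has the same integral central character as $A_L$, and the universal cover is $L$-equivariant. Inducing it gives a cover of $\tilde\O$ with an integral quantization. By maximality, $X_L^\reg$ is simply connected.

By (C3), Theorem~\ref{T:max} now applies to $[L,L]$ and $A_L$. There are no codimension two leaves, so (Q2) gives the claim about slices.

The open orbit in $X_L$ is simply connected and has $H^2=0$. So its stabilizer in $[L,L]$ has no nontrivial characters, and $X_L$ has trivial class group. Hence the class group of $Y$ is $\operatorname{Pic}(G/P)=X^*(L)$.
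\end{proof}

\begin{Lemma}\label{L:codim2}
For every codimension two leaf of $X$, the Kleinian quantization $A_i$ has $\Gamma(A_i)=1$.
\end{Lemma}

\begin{proof}
Let $w$ lie in the folded Weyl group of $\h_i^*$. Since $A_{w\nu}\cong A_\nu$, the weight $\lambda_L+w\nu$ is integral. Therefore
\begin{equation}\label{e:w}
w\nu-\nu\in\Lambda\cap\z^*=X^*(L).
\end{equation}
Let $D$ be the sum of an $\Omega_i$-orbit of simple roots, and let $a$ be the common label of $\nu_i$ on this orbit. We apply \eqref{e:w} to the corresponding simple reflection.

If the roots in the orbit are not orthogonal, they are the two middle roots in type $A_{2n}$. Then $2aD$ is a weight, so $2a\in\Z$.

If they are orthogonal, then $aD\in X^*(L)$, and again $2a\in\Z$. We claim that in this case $a\in\Z$. Given the claim, Lemma~\ref{L:klein} completes the proof.

Suppose instead that $a\in\frac12+\Z$. We have $D\in X^*(L)$ by Lemma~\ref{L:levi}, and hence $D/2\in X^*(L)$. In particular $D/2$ is a weight. So every simple root outside the orbit is adjacent to an even number of roots in the orbit. There are only two possibilities: the diagram is $A_1$; or it is $D_{n+1}$ with $n\geq2$, and the orbit is the pair of spin nodes.

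The line bundle with class $D/2$ has trivial square on $X^\reg$. It defines a double cover $X'\to X$. On the $i$th slice this cover is given by the nontrivial character $\chi$ that corresponds to $D/2$ modulo the root lattice. On the other Kleinian slices it is trivial.

Add a multiple of $D/2$ to $\nu$ so that $a=\frac12$. This preserves integrality. In type $A_1$, both affine labels are now $\frac12$. In type $D_{n+1}$, we have $\nu_i=(a_1,\dots,a_{n-1},\frac12,0)$ in standard coordinates, and we use the folded Weyl group to move $\frac12$ to the first place. Then the labels at $\alpha_0$ and $\alpha_1$ agree, and so do those at the two spin nodes. In both cases the labels are invariant under $\otimes\chi$. So by (Q3), the $i$th parameter is an element $c\in\C\ker\chi$.

Use (Q2) to define a quantization $A'$ of $X'$. We pull back the period and the Kleinian parameters other than the $i$th, and we use $c$ over the $i$th leaf. These data are invariant under the deck involution, so the involution lifts to $A'$. By (Q3), its ring of invariants has the same data as $A_\nu$, and so is isomorphic to $A_\nu$. Thus $A'$ is integral, contrary to the maximality of the cover.
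\end{proof}

\subsection{Proof of Theorem~\ref{T:special}}
Consider the cover of $\Sigma_x^\reg$ with group $\Gamma(A_x)$. By Lemma~\ref{L:codim2} and (Q2), it extends to an \'etale cover across the codimension two leaves. Put $Y_x=Y\times_X\Sigma_x$. By semismallness, the pullback of the cover to $Y_x$ is defined outside codimension two. So by purity it extends to $Y_x^\reg$.

The action map $G\times Y_x\to Y$ is smooth. Hence, up to smooth factors, the singularities of $Y_x$ are those of $X_L$. By Lemma~\ref{L:levi}, the cover is trivial near each singular point, and it extends to an \'etale cover of $Y_x$.

Finally, $Y_x\to\Sigma_x$ is a projective birational map of varieties with log terminal singularities. By Takayama's theorem \cite{Ta}, it induces an isomorphism on fundamental groups. As $\Sigma_x$ is contractible, the cover is trivial. So $\Gamma(A_x)=1$. \qed

\section{Classification of simple bimodules}\label{S:class}

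Let $\O$ be special, and let $A$ be as in Theorem~\ref{T:special}. Let $\Sigma_x^0$ cover the leaf $\cL$, and choose $\tilde y\in\Sigma_x^0$ over $y\in\cL$. The key point is that $A_x$ represents a functor defined at the single point $y$.

\begin{Lemma}\label{L:rep}
For every HC $W$-bimodule $M$, restriction at $y$ followed by evaluation at $\tilde y$ gives a bijection
$$
\Hom_{W\text{-}W}(M,A_x)\longrightarrow\Hom_{W'\text{-}W'}(M_y,\C_{\tilde y}).
$$
\end{Lemma}

\begin{proof}
Give $N=A_x\otimes_WM\otimes_WA_x$ the tensor product filtration. Then $\gr N$ is a coherent sheaf on $\Sigma_x\times_S\Sigma_x$. Over $\cL$ this scheme is $\Sigma_x^0\times_\cL\Sigma_x^0$, in which the diagonal is open and closed. So the microlocalization of the Rees bimodule of $N$ over $\cL$ has a summand $\mathcal N$ supported on the diagonal.

On $\mathcal N$, the left and right actions of the microlocalization of $A_x$ agree modulo $\hbar$. For a local section $n$, the map $b\mapsto\hbar^{-1}[b,n]$ modulo $\hbar$ is a derivation. It kills functions pulled back from $\cL$, because $N$ is HC over $W$. As $\Sigma_x^0\to\cL$ is \'etale, the derivation is zero. Thus $\mathcal N$ satisfies the HC commutator condition over $A_x$.

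In particular, $\mathcal N/\hbar\mathcal N$ is a Poisson module on a smooth symplectic variety, and so is a vector bundle. The complement of $\Sigma_x^0$ has codimension at least two. Therefore the $\C^\times$-finite sections of $\mathcal N$, at $\hbar=1$, form a HC $A_x$-bimodule $N^\Delta$. Its microlocalization is $\mathcal N$, since $\mathcal N$ is generated by the image of $N$. Its fibre at $\tilde y$ is
$$
F=\C_{\tilde y}\otimes_{W'}M_y\otimes_{W'}\C_{\tilde y}.
$$

The algebra $A_x$ is recovered from its microlocalization on $\Sigma_x^0$ by taking sections. Hence
$$
\Hom_{W\text{-}W}(M,A_x)=\Hom_{A_x\text{-}A_x}(N,A_x)=\Hom_{A_x\text{-}A_x}(N^\Delta,A_x).
$$
By (Q1), the last space consists of the $\Gamma(A_x)$-invariant linear forms on $F$. Since $\Gamma(A_x)=1$, it is $F^*=\Hom_{W'\text{-}W'}(M_y,\C_{\tilde y})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sub}]
The associated variety of $M$ is a union of leaves. Let $\overline\cL$ be one of its components, with $\cL\subseteq\O$ and $y\in\cL$. Then $M_y$ is nonzero and finite dimensional, and has integral central characters. So $\O$ is special by (R4), and we can choose $A$, $x$ and $\tilde y$ as above.

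The bimodule $M_y$ has a simple quotient. Apply (R4) on each side of it, and recall that every HC $U$-bimodule is a quotient of some $V\otimes U$. We obtain $V$ and $V'$ such that $(P_V\otimes_WM\otimes_WP_{V'})_y$ has $\C_{\tilde y}$ as a quotient. Lemma~\ref{L:rep} gives a nonzero map $P_V\otimes_WM\otimes_WP_{V'}\to A_x$. By adjunction we get a nonzero map
$$
M\longrightarrow P_{V^*}\otimes_WA_x\otimes_WP_{V'^*},
$$
which is injective because $M$ is simple.

The target is supported on $\overline\cL$, so $\overline\cL$ is the whole associated variety of $M$. The target is also a summand of $(V^*\otimes A\otimes V'^*)_\dagger$, and $V^*\otimes A\otimes V'^*$ has finite length. By exactness, $M$ embeds in $C_\dagger$ for one of its composition factors $C$. This $C$ has integral central characters and associated variety $\overline\O$. It is a quotient of some $V''\otimes U$, so $M$ is a subquotient of $P_{V''}$.
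\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
Consider HC $W$-bimodules supported on $S\cap\overline\O$ that have finite filtrations whose factors have integral central characters. Let $\cC$ be the quotient of this category by the objects $M$ with $M_y=0$. Its simple objects correspond to the bimodules in (a), by Theorem~\ref{T:sub}. Restriction at $y$ is faithful on $\cC$. We claim that, for $C,C'\in\cS$,
\begin{equation}\label{e:hom}
\Hom_\cC(C_\dagger,C'_\dagger)=\Hom_{W'\text{-}W'}(C_y,C'_y)^{Q_\cL}.
\end{equation}

By (R3) and (R4), $A$ is an object of $\cS$, and every simple object of $\cS$ is a summand of $E\otimes_UA\otimes_UE'$ for some $E,E'\in\cS$. Using the duals of $E$ and $E'$, we reduce \eqref{e:hom} to the case $C'=A$.

In $\cC$, the object $A_\dagger$ is the sum of the $A_x$ lying over $\cL$. Each $(A_x)_y$ is the algebra of functions on one $Q_\cL$-orbit in the fibre over $y$. Fix $x$ and $\tilde y$, and compare the spaces
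$$
\Hom_\cC(C_\dagger,A_x)\qquad\text{and}\qquad\Hom_{W'\text{-}W'}(C_y,(A_x)_y)^{Q_\cL}.
$$
Evaluation at $\tilde y$ is injective on the second space, by transitivity. It is injective on the first by Lemma~\ref{L:rep}, applied to subbimodules of $C_\dagger$; here we use that $A_x$ has no nonzero subbimodule of smaller support. Both spaces contain the image of $\Hom_{U\text{-}U}(C,A)$. By Lemma~\ref{L:rep} for $e=0$, evaluation maps this image onto $\Hom_{W'\text{-}W'}(C_y,\C_{\tilde y})$. So the two spaces coincide, which proves \eqref{e:hom}.

The bimodules $C_y$ are semisimple as $Q_\cL$-equivariant bimodules. By \eqref{e:hom}, the indecomposable summands of the objects $C_\dagger$ in $\cC$ are therefore classified by (b). Also, any nonzero map from such a summand $M'$ to an object $C'_\dagger$ is a split injection.

Now $M'$ has a simple quotient, and this quotient embeds in some $C'_\dagger$ by Theorem~\ref{T:sub}. The composite map is injective, so $M'$ is simple. Hence every $C_\dagger$ is semisimple in $\cC$. By Theorem~\ref{T:sub} again, every simple object of $\cC$ is one of these summands.
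\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:pi}]
By purity, $X$ is \'etale over the smooth locus of the normalization of $\overline\O$. So $X$, and hence $\Sigma_x$, has no codimension two leaves. By (Q2) and Theorem~\ref{T:special}, we have $\pi_1^\alg(\Sigma_x^0)=\Gamma(A_x)=1$. Since $\Sigma_x^0$ is a component of the pullback of $\tilde\O$ to $\cL$, this group contains the kernel of $\pi_1^\alg(\cL)\to\pi_1(\O)$.
\end{proof}

\begin{Remark}\label{R:sharp}
The integrality hypothesis in Theorem~\ref{T:sub} cannot be removed. Let $e$ be subregular in type $D$ or $E$, with Kleinian group $\Gamma$. For suitable $\lambda$, the algebra $W_\lambda$ is the ring of $\Gamma$-invariants in the first Weyl algebra; see \cite[\S2.3]{Lo4}. The multiplicity space of the natural representation of $\Gamma$ in the Weyl algebra is a simple HC bimodule of generic rank two. On the other hand, a simple HC $U$-bimodule has rank at most one on the regular nilpotent orbit, by (R3). So this bimodule is not a subquotient of any translation bimodule. We do not classify the simple bimodules with non-integral central characters.
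\end{Remark}

\end{document}
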